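\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Levy}{\mathcal{L}}
\newcommand{\tLevy}{\tilde{\mathcal{L}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Optimal dependence on the L\'evy measure]
{Optimal dependence on the L\'evy measure for entropy solutions of L\'evy mixed hyperbolic-parabolic equations}
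\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare entropy solutions of degenerate convection-diffusion equations with two arbitrary pure jump L\'evy operators. Every coupling of the two L\'evy processes gives an $L^1$ continuous dependence estimate that is uniform in the nonlinearities. In two or more space dimensions we find the best possible constant in each direction: it is the mean distance between the projected processes when their jumps are coupled monotonically. In particular, the best flux-independent Lipschitz constant with respect to the order $\alpha$ of the fractional Laplacian grows like $1/(2-\alpha)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with how strongly an entropy solution can react to a change of the nonlocal diffusion in the problem
\begin{equation}\label{eq}
\partial_t u+\Div f(u)=\Div(a(u)\nabla u)+\Levy[u],\qquad u(0,\cdot)=u_0,
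\end{equation}
posed in $Q_T=(0,T)\times\R^d$. Throughout, $a=\sigma\sigma^{\tr}$, and $f:\R\to\R^d$ and $\sigma:\R\to\R^{d\times K}$ are locally Lipschitz. The matrix $a$ may degenerate or vanish. The nonlocal operator is
\begin{equation}\label{levy}
\Levy[\phi](x)=b\cdot\nabla\phi(x)+\int_{\R^d\setminus\{0\}}
\bigl(\phi(x+z)-\phi(x)-[z]\cdot\nabla\phi(x)\bigr)\,\pi(dz),
\end{equation}
where $b\in\R^d$, $[z]=z\one_{|z|<1}$, and $\int\min\{|z|^2,1\}\,\pi(dz)<\infty$. It generates a L\'evy process $X$ with $X_0=0$ and the semigroup $P_t\phi=\E\,\phi(\cdot+X_t)$. Examples are the fractional Laplacian, convolution operators and second difference quotients. We do not assume that $\pi$ is symmetric. A few statements use the moment condition
\begin{equation}\label{moment}
\int_{|z|\ge1}|z|\,\pi(dz)<\infty .
\end{equation}
We compare $u$ with a solution $v$ of \eqref{eq} for a second set of data $(\tilde f,\tilde\sigma,\tLevy,v_0)$. Objects attached to the second equation carry a tilde.

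For $\Levy=0$, the entropy theory of Kru\v{z}kov \cite{Kru} was extended to anisotropic degenerate diffusions by Chen and Perthame \cite{CP}; see \cite{BK,CK} for the doubling of variables and for continuous dependence. Entropy solutions with nonlocal diffusion were studied by Alibaud \cite{Ali} and by Cifani and Jakobsen \cite{CJ}. Optimal weights in the $L^1$ contraction for local equations were identified in \cite{AEJ}.

The full equation \eqref{eq} was treated by Karlsen and Ulusoy \cite{KU}, for symmetric L\'evy measures satisfying \eqref{moment}. They proved the $L^1$ contraction principle and, for measures with densities, a continuous dependence estimate. When $\tilde f=f$ and $\tilde\sigma=\sigma$ it bounds $\|u(t)-v(t)\|_1-\|u_0-v_0\|_1$ by
\begin{equation}\label{KUest}
C\Bigl(t\int_{|z|<1}|z|^2\,d|\pi-\tilde\pi|\Bigr)^{1/2}
+Ct\int_{|z|\ge1}|z|\,d|\pi-\tilde\pi| ,
\end{equation}
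where $C$ depends on the total variation of $u$, but not on $f$ or $a$. For $a=0$, Alibaud, Cifani and Jakobsen \cite{ACJ12} extended this to all L\'evy measures and to nonlinear nonlocal terms, still in terms of $|\pi-\tilde\pi|$. Such bounds do not register that two measures may be close and yet mutually singular. For fractional Laplacians, the same authors \cite{ACJ14} used a change of the jump variable, as in \cite{JK}, to prove local Lipschitz dependence on the order $\alpha$. They tested optimality on linear equations. Their constant blows up as $\alpha\uparrow2$, and they asked what happens there.

Our purpose is to replace \eqref{KUest} by an optimal estimate for arbitrary L\'evy measures. The upper bound inserts a coupling of $\pi$ and $\tilde\pi$ into the doubling of variables. We take this idea from Guillen, Mou and \'Swi\k{e}ch \cite{GMS}, who used it for viscosity solutions. Optimal couplings of L\'evy processes for the quadratic cost are studied in \cite{KL,LO}. The main work is the matching lower bound, for which linear equations do not suffice. We construct time-independent fluxes that cut the solution into thin slices and pull the slices apart, at a prescribed sequence of times. The slicing is related to Brenier's transport-collapse operator \cite{Bre}.

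The results are stated in Section \ref{sec:main}. They are proved in Sections \ref{sec:upper} (coupling estimate), \ref{sec:lower} (optimality), \ref{sec:order} (dependence on the order) and \ref{sec:iso} (the isotropic constant).

\section{Notion of solution and main results}\label{sec:main}

For $\psi\in C(\R)$ let $\zeta^\psi(z)=\int_0^z\psi(\xi)\sigma(\xi)\,d\xi$, and let $\zeta=\zeta^1$. The divergence of such a matrix is taken column by column. With a convex $\eta\in C^2(\R)$ we associate fluxes $q,r$ by $q'=\eta'f'$ and $r'=\eta'a$. For a finite measure $\pi'$ we write
$$
\J_{\pi'}[\phi](x)=\int\bigl(\phi(x+z)-\phi(x)\bigr)\,\pi'(dz).
$$

\begin{definition}\label{def}
A function $u\in L^\infty(Q_T)\cap C([0,T];L^1_{\rm loc}(\R^d))$ with $u(0)=u_0$ is an entropy solution of \eqref{eq} if the following hold.
\begin{enumerate}
\item[(D.1)] $\Div\zeta(u)\in L^2_{\rm loc}$, and $\Div\zeta^\psi(u)=\psi(u)\Div\zeta(u)$ for all $\psi\in C(\R)$.
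\item[(D.2)] For every convex $\eta\in C^2(\R)$ and every finite measure $0\le\pi'\le\pi$,
\begin{multline*}
\partial_t\eta(u)+\Div q(u)-\sum_{i,j}\partial^2_{x_ix_j}r_{ij}(u)+\eta''(u)|\Div\zeta(u)|^2\\
\le(\Levy-\J_{\pi'})[\eta(u)]+\eta'(u)\J_{\pi'}[u]\qquad\text{in }\mathcal D'(Q_T).
\end{multline*}
\end{enumerate}
We call $u$ integrable if moreover $u\in C([0,T];L^1(\R^d))$.
\end{definition}

The entropy inequality of \cite{KU} implies (D.2): keep only the part of the nonlocal dissipation that comes from $\pi'$. For $a=0$, (D.2) is equivalent to the condition of \cite{CJ,ACJ12}, which uses Kru\v{z}kov's entropies and the measures $\pi\one_{|z|>\kappa}$. Indeed, by convexity that condition gives (D.2) for $\pi'\one_{|z|>\kappa}$, and one lets $\kappa\to0$.

A \emph{coupling} of $\pi$ and $\tilde\pi$ is a measure $\gamma(dp,d\tilde p)$ on $\R^{2d}\setminus\{0\}$ whose marginals agree with $\pi$ and $\tilde\pi$ on $\R^d\setminus\{0\}$. It defines the operator
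\begin{multline*}
\G[\phi](x,y)=b\cdot\nabla_x\phi+\tilde b\cdot\nabla_y\phi\\
+\int\bigl(\phi(x+p,y+\tilde p)-\phi(x,y)-[p]\cdot\nabla_x\phi-[\tilde p]\cdot\nabla_y\phi\bigr)\,d\gamma .
\end{multline*}
This generates a L\'evy process $(X,\tilde X)$ whose components have generators $\Levy$ and $\tLevy$. Every L\'evy process with these components arises in this way. We put $Z^\gamma=X-\tilde X$.

\begin{theorem}\label{th:upper}
Let $d\ge1$, let $u,v$ be integrable entropy solutions, let $\gamma$ be any coupling of $\pi$ and $\tilde\pi$, and let $t\in[0,T]$.
\begin{enumerate}
\item[(i)] If $\tilde f=f$ and $\tilde\sigma=\sigma$, then
$$
\int_{\R^d}\bigl(u(t,x)-v(t,x)\bigr)^+dx\le\E\int_{\R^d}\bigl(u_0(x+Z^\gamma_t)-v_0(x)\bigr)^+dx,
$$
and the same holds with $|\cdot|$ in place of $(\cdot)^+$.
\item[(ii)] If $u_0\in BV(\R^d)$, then
\begin{align*}
\norm{u(t)-v(t)}_1\le{}&\norm{u_0-v_0}_1+\E\norm{u_0(\cdot+Z_t^\gamma)-u_0}_1\\
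&+|u_0|_{BV}\Bigl(t\|f'-\tilde f'\|_\infty+2\sqrt{2t}\,\norm{\sigma-\tilde\sigma}_\infty\Bigr).
\end{align*}
The suprema are taken over an interval containing the values of $u$ and $v$, with the Frobenius norm for matrices.
\end{enumerate}
\end{theorem}

For $\tLevy=\Levy$ the diagonal coupling has $Z^\gamma=0$, and (i) is the $L^1$ contraction principle. If $b=\tilde b=0$ and $\gamma$ is symmetric, then separating small and large jumps gives
$$
\E|Z^\gamma_t|\le\Bigl(t\int_{|p-\tilde p|<\rho}|p-\tilde p|^2\,d\gamma\Bigr)^{1/2}+t\int_{|p-\tilde p|\ge\rho}|p-\tilde p|\,d\gamma,\qquad\rho>0.
$$
Thus \eqref{KUest}, with $C=|u_0|_{BV}$, corresponds to one particular coupling: put $\pi\wedge\tilde\pi$ on the diagonal and pair all remaining jumps with $0$.

To state optimality, fix $\Levy$, $\tLevy$ and $t>0$. Call a seminorm $N$ on $\R^d$ \emph{admissible} if
\begin{equation}\label{adm}
\norm{u(t)-v(t)}_1\le\norm{u_0-v_0}_1+\int_{\R^d}N(Du_0)
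\end{equation}
for all $f=\tilde f$, all $\sigma=\tilde\sigma$, and all integrable entropy solutions with $u_0\in BV$. Here $\int N(Du_0)$ means $\int N(dDu_0/d|Du_0|)\,d|Du_0|$. Let $\Omega_t$ be the least constant for which $\Omega_t|\cdot|$ is admissible. In other words, $\Omega_t$ is the best constant in front of $|u_0|_{BV}$.

For a L\'evy measure $\pi$ on $\R$, define its inverse tail function by
$$
p(s)=\inf\{x\ge0:\pi((x,\infty))\le s\},\qquad
p(-s)=-\inf\{x\ge0:\pi((-\infty,-x))\le s\}
$$
for $s>0$. The \emph{monotone coupling} $\gamma^*$ of two such measures is the image of Lebesgue measure under $(p,\tilde p)$, with the origin removed; compare \cite{KT}. For a unit vector $e\in\R^d$, let $Z^e$ be the difference of the real L\'evy processes $e\cdot X$ and $e\cdot\tilde X$ under the monotone coupling of their L\'evy measures. Set
$$
\omega_t(e)=\E|Z^e_t| .
$$

\begin{theorem}\label{th:lower}
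Let $d\ge2$, $t>0$ and $|e|=1$. Every admissible seminorm satisfies $N(e)\ge\omega_t(e)$. This remains true if \eqref{adm} is required only for $a=0$, $v_0=u_0$ and piecewise linear $f$. If $\pi$ and $\tilde\pi$ satisfy \eqref{moment}, then $N_\gamma(\xi)=\E|\xi\cdot Z^\gamma_t|$ is admissible for every coupling $\gamma$, and
\begin{equation}\label{exact}
\min_{N\text{ admissible}}N(e)=\min_\gamma N_\gamma(e)=\omega_t(e).
\end{equation}
\end{theorem}

Here are some consequences, for $d\ge2$ and under \eqref{moment}. In general,
\begin{equation}\label{sandwich}
\underline\Omega_t:=\sup_{|e|=1}\omega_t(e)\ \le\ \Omega_t\ \le\ \overline\Omega_t:=\inf_\gamma\max_{|e|=1}N_\gamma(e).
\end{equation}
If both processes move along one line $\R e$, then $\Omega_t=\omega_t(e)$. If $\pi$ and $\tilde\pi$ are carried by the coordinate axes, we can couple each coordinate monotonically. For equal nonlinearities this gives
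$$
\norm{u(t)-v(t)}_1\le\norm{u_0-v_0}_1+\sum_{i=1}^d\omega_t(e_i)\,|D_iu_0|(\R^d),
$$
and no coefficient can be lowered, even at the expense of the others.

For example, let $\Levy$ and $\tLevy$ be the second difference quotients in $x_1$ with mesh sizes $h$ and $2h$. Then $|p(s)-\tilde p(s)|=h$ for $0<|s|<h^{-2}$, and $Z^{e_1}$ has the law of $e_1\cdot X$. Hence $\Omega_t=\E|X_t|$. Uniformly in the flux, the two operators are exactly as far apart as $\Levy$ is from $0$. This distance has a positive limit as $h\to0$, although both operators converge to $\partial^2_{x_1}$.

\begin{corollary}\label{cor:order}
Let $d\ge2$, $\Levy=-(-\Delta)^{\alpha/2}$ and $\tLevy=-(-\Delta)^{\beta/2}$ with $\alpha,\beta\in[\frac32,2)$. There are constants $c,C>0$, depending only on $d$, such that
$$
c\,\frac{|\alpha-\beta|}{4-\alpha-\beta}\le\Omega_1\le C\,\frac{|\alpha-\beta|}{4-\alpha-\beta}.
$$
\end{corollary}

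So the blow-up of the flux-independent constant in \cite{ACJ14} cannot be avoided, and for linear nonlocal diffusion its exact order is $1/(2-\alpha)$.

It is natural to ask whether one of the two bounds in \eqref{sandwich} always gives $\Omega_t$, at least up to a constant factor. Neither does.

\begin{theorem}\label{th:iso}
Let $d\ge2$ and $b=\tilde b=0$, and let $\pi,\tilde\pi$ be finite, symmetric and compactly supported. Then
\begin{equation}\label{slope}
\sup_{t>0}\frac{\Omega_t}t=\lim_{t\to0}\frac{\Omega_t}t
=\vartheta:=\sup_{0\ne w\in L^1\cap BV}\frac{\|(\Levy-\tLevy)[w]\|_1}{|w|_{BV}} .
\end{equation}
Both ratios $\overline\Omega_t/\Omega_t$ and $\Omega_t/\underline\Omega_t$ are unbounded over such pairs and $t>0$.
\end{theorem}

We point out three limitations. Optimality refers to estimates that are uniform in $f$, as are those of \cite{KU,ACJ12,ACJ14}; a fixed flux may allow better rates. For $d=1$ our lower bound loses a factor $2$ and needs time-dependent fluxes (Remark \ref{rem:1d}). Finally, we do not treat the nonlinear nonlocal terms of \cite{ACJ12,ACJ14}.

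\section{Proof of Theorem \ref{th:upper} (coupling estimate)}\label{sec:upper}

For two entropy solutions put
$$
\chi(t,x,y,\xi)=\one_{v(t,y)\le\xi<u(t,x)},\qquad
\langle g\rangle=\int_\R\chi\,g(\xi)\,d\xi,
$$
and $w=\langle1\rangle=(u(t,x)-v(t,y))^+$.

\begin{lemma}\label{lem:kato}
For every coupling $\gamma$, we have in $\mathcal D'((0,T)\times\R^{2d})$
\begin{multline}\label{kato}
\partial_tw+\Div_x\langle f'\rangle+\Div_y\langle\tilde f'\rangle\\
-\sum_{i,j}\Bigl(\partial^2_{x_ix_j}\langle a_{ij}\rangle
+2\partial^2_{x_iy_j}\langle(\sigma\tilde\sigma^{\tr})_{ij}\rangle
+\partial^2_{y_iy_j}\langle\tilde a_{ij}\rangle\Bigr)\le\G[w].
\end{multline}
The same holds with $\chi=\one_{u\wedge v\le\xi<u\vee v}$ and $w=|u(t,x)-v(t,y)|$.
\end{lemma}

\begin{proof}
Let $\eta_\eps\in C^2$ be convex, with $\eta_\eps=0$ on $(-\infty,0]$ and $\eta'_\eps=1$ on $[\eps,\infty)$. Let $\gamma'$ be the restriction of $\gamma$ to $\{\max(|p|,|\tilde p|)>\kappa\}$. It is finite, and its marginals off the origin are measures $\pi'\le\pi$ and $\tilde\pi'\le\tilde\pi$.

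Write (D.2) for $u(t,x)$ with the entropy $\eta_\eps(\cdot-v(s,y))$ and the measure $\pi'$. Write it for $v(s,y)$ with $\eta_\eps(u(t,x)-\cdot)$ and $\tilde\pi'$. Normalize the entropy fluxes to vanish where $u=v$, and add the two inequalities as distributions in $(t,x,s,y)$.

We first treat the nonlocal terms. Put $w_\eps=\eta_\eps(u-v)$. By convexity,
\begin{align*}
&\eta_\eps'(u-v)\bigl(\J_{\pi'}[u]-\J_{\tilde\pi'}[v]\bigr)\\
&\qquad=\int\eta_\eps'(u-v)\bigl(u(t,x+p)-v(s,y+\tilde p)-(u-v)\bigr)\,d\gamma'\le\J_{\gamma'}[w_\eps].
\end{align*}
So the sum of the right-hand sides is at most $\G_\kappa[w_\eps]$, where
$$
\G_\kappa=(\Levy-\J_{\pi'})_x+(\tLevy-\J_{\tilde\pi'})_y+\J_{\gamma'} .
$$
For a test function $\phi$,
$$
(\G-\G_\kappa)[\phi]=\int_{|p|,|\tilde p|\le\kappa}\bigl(\phi(x+p,y+\tilde p)-\phi(x+p,y)-\phi(x,y+\tilde p)+\phi(x,y)\bigr)d\gamma .
$$
Its $L^1$ norm is at most $\|D^2\phi\|_1\int_{|p|,|\tilde p|\le\kappa}|p||\tilde p|\,d\gamma$, which tends to $0$ with $\kappa$. The same holds for the adjoint operators. We may therefore replace $\G_\kappa$ by $\G$.

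For the local terms we follow \cite{BK,CK}. Let $U=\Div_x\zeta(u)$ and $V=\Div_y\tilde\zeta(v)$, and let $k$ lie strictly below the values of $u$ and $v$. The two dissipation terms add up to at least $2\eta_\eps''(u-v)\,U\cdot V$. Applying the chain rule (D.1) in $x$ and then in $y$ gives
$$
\eta_\eps''(u-v)\,U\cdot V=\sum_{i,j}\partial^2_{x_iy_j}\int_k^u\!\!\int_k^v\eta_\eps''(\xi-\xi')\bigl(\sigma(\xi)\tilde\sigma(\xi')^{\tr}\bigr)_{ij}\,d\xi'\,d\xi .
$$
As $\eps\to0$, the double integral converges boundedly to the $(i,j)$ entry of
$$
\int_k^{u\wedge v}\sigma\tilde\sigma^{\tr}\,d\xi=\int_k^u\sigma\tilde\sigma^{\tr}\,d\xi-\langle\sigma\tilde\sigma^{\tr}\rangle .
$$
The first term on the right does not depend on $y$ and drops out. The entropy fluxes converge boundedly to $\langle f'\rangle$, $\langle a\rangle$, $\langle\tilde f'\rangle$ and $\langle\tilde a\rangle$. Letting the test function concentrate on $s=t$, we obtain \eqref{kato}. For the last assertion, exchange the roles of $u$ and $v$ and add.
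\end{proof}

We now prove the theorem, using either version of $\chi$. Define
$$
\Lambda(t,z,\xi)=\int\chi(t,y+z,y,\xi)\,dy,\qquad\Phi(t,z)=\int\Lambda\,d\xi=\int w(t,y+z,y)\,dy .
$$
The function $\Phi$ is bounded and continuous. Write \eqref{kato} in the variables $z=x-y$ and $y$, mollify, integrate in $y$, and remove the mollification. All derivatives and translations in $y$ disappear. With $g=f'-\tilde f'$ and $\varsigma=\sigma-\tilde\sigma$, we are left with
\begin{equation}\label{Phi}
\partial_t\Phi+\Div_z\int\Lambda g\,d\xi-\sum_{i,j}\partial^2_{z_iz_j}\int\Lambda\,(\varsigma\varsigma^{\tr})_{ij}\,d\xi\le\mathcal A[\Phi],
\end{equation}
where $\mathcal A$ is the generator of $Z=Z^\gamma$.

Let $G$ be a standard Gaussian vector independent of $Z$, and let $\psi(s,\cdot)$ be the density of $Z_{t-s}+\eps G$. Then $\psi\ge0$, $\psi\in C^1([0,t];W^{2,1})$ and $\partial_s\psi+\mathcal A^*[\psi]=0$. Since $\mathcal A^*$ is bounded from $W^{2,1}$ to $L^1$, we can test \eqref{Phi} with $\psi$. Denoting the columns of $\varsigma$ by $\varsigma_k$, we get
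\begin{multline}\label{dual}
\E\,\Phi(t,\eps G)\le\E\,\Phi(0,Z_t+\eps G)\\
+\int_0^t\!\!\iint\Lambda\Bigl(g\cdot\nabla\psi+\sum_k(\varsigma_k\cdot\nabla)^2\psi\Bigr)\,dz\,d\xi\,ds .
\end{multline}
If $g=0$ and $\varsigma=0$, letting $\eps\to0$ proves (i).

Apply (i) to $u$ and its translates, with the diagonal coupling. This shows that $|u(s)|_{BV}\le|u_0|_{BV}$. The function $\Lambda(s,\cdot,\xi)$ is Lipschitz with constant at most the perimeter of $\{u(s)>\xi\}$. By the coarea formula, these perimeters integrate in $\xi$ to $|u(s)|_{BV}$. Moreover $\|\partial_e\psi(s)\|_1\le1/\eps$ for every unit vector $e$. Moving one derivative onto $\Lambda$, we bound the last term of \eqref{dual} by
$$
t\,|u_0|_{BV}\bigl(\|g\|_\infty+\|\varsigma\|_\infty^2/\eps\bigr).
$$
Next, $\E|\Phi(s,z+\eps G)-\Phi(s,z)|\le\eps\,\E\int|G\cdot Du(s)|\le\eps|u_0|_{BV}$. Hence
$$
\Phi(t,0)\le\E\,\Phi(0,Z_t)+|u_0|_{BV}\bigl(t\|g\|_\infty+2\eps+t\|\varsigma\|^2_\infty/\eps\bigr).
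$$
Optimizing in $\eps$ and using the triangle inequality in $\Phi(0,Z_t)$ proves (ii). \qed

\begin{remark}\label{rem:per}
The same proof applies to solutions that are periodic in $x_1$ and integrable over a period strip. One integrates in $y$ over that strip, and all norms are taken there.
\end{remark}

We shall also need bounded solutions when $a=0$. For $u_0\in L^1\cap L^\infty\cap BV$ and any L\'evy measure, an integrable entropy solution with $\|u\|_\infty\le\|u_0\|_\infty$ exists by \cite{CJ}; see \cite[Section 2]{ACJ12}. The next lemma is a version of the local estimates of \cite{Ali,EJ}.

\begin{lemma}\label{lem:local}
Let $a=0$. For every $u_0\in L^\infty(\R^d)$ there is a unique entropy solution. If $u,v$ are entropy solutions of the same equation, $|f'|\le L$ on an interval containing their values, and $F$ is compact, then
\begin{equation}\label{local}
\int_F(u-v)^+(t,x)\,dx\le\E\int_{F+\overline B_{Lt}}(u_0-v_0)^+(x+X_t)\,dx .
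\end{equation}
If $f$ vanishes on an interval containing the values of $u_0$, then $u(t)=P_tu_0$.
\end{lemma}

\begin{proof}
Use \eqref{kato} with the diagonal coupling, and let the test function concentrate on $x=y$. For $w=(u-v)^+$ this gives $\partial_tw+\Div\langle f'\rangle\le\Levy[w]$, where $|\langle f'\rangle|\le Lw$.

Let $\theta$ be smooth and nonincreasing, with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[\eps,\infty)$. Let $\Theta(s,\cdot)$ be a mollification of $\theta(\operatorname{dist}(\cdot,F)-L(t-s))$. Then $\partial_s\Theta+L|\nabla\Theta|\le0$. Hence $\psi(s,x)=\E\,\Theta(s,x-X_{t-s})$ satisfies
$$
\partial_s\psi+L|\nabla\psi|+\Levy^*[\psi]\le0 .
$$
Testing with $\psi$ and removing the regularizations gives \eqref{local}, and thus uniqueness.

For existence, approximate $u_0$ in $L^1_{\rm loc}$ by uniformly bounded, compactly supported $BV$ functions. The laws of $X_t$, $t\le T$, are tight, so by \eqref{local} the solutions converge in $C([0,T];L^1_{\rm loc})$. Condition (D.2) passes to the limit. The last assertion holds for smooth data by convexity, and in general by approximation.
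\end{proof}

\section{Proof of Theorem \ref{th:lower} (optimality)}\label{sec:lower}

Under \eqref{moment} the seminorm $N_\gamma$ is finite. It is admissible by Theorem \ref{th:upper}, because $\|u_0(\cdot+z)-u_0\|_1\le\int|z\cdot Du_0|$. For $x\ne0$, let $\pi^x$ be the conditional law of $\pi$ given $e\cdot z=x$, and put $\pi^0=\delta_0$. Let $p,\tilde p$ be the inverse tails of the projected measures. Then
$$
\gamma=\int_\R\pi^{p(s)}\otimes\tilde\pi^{\tilde p(s)}\,ds+\pi|_{e^\perp}\otimes\delta_0+\delta_0\otimes\tilde\pi|_{e^\perp},
$$
with the origin removed, is a coupling that projects onto the monotone one. So $N_\gamma(e)=\omega_t(e)$, and \eqref{exact} follows once we prove the lower bound.

After a rotation, $e=e_1$. We may assume $\omega_t(e_1)>0$, and we fix $0<M<\omega_t(e_1)$. The goal is to show $N(e_1)\ge M$. Until Section \ref{ss:end}, the symbols $X,\Levy,P_\tau$ and their tilded versions refer to the real processes $e_1\cdot X$ and $e_1\cdot\tilde X$.

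\subsection{Slicing on the line}
For $w:\R\to[0,1]$, $m\in\mathbb N$ and $R>0$, define
$$
w_j=\min\{(mw-j+1)^+,1\},\qquad\Sl_{m,R}w=\frac1m\sum_{j=1}^mw_j(\cdot-jR).
$$
Thus $\Sl_{m,R}$ cuts $w$ into $m$ horizontal slices and shifts the $j$th slice by $jR$. Let $H=\one_{[0,\infty)}$.

\begin{lemma}\label{lem:word}
There are $n$ and maps $\Sl_1,\dots,\Sl_n$ of this type such that, with $\tau=t/n$,
$$
W=P_\tau\Sl_n\cdots P_\tau\Sl_1,\qquad\tilde W=\tilde P_\tau\Sl_n\cdots\tilde P_\tau\Sl_1,
$$
we have $\|Wg-\tilde Wg\|_{L^1(\R)}>M$ both for $g=H$ and for $g=1-H$.
\end{lemma}

\begin{proof}
For distribution functions $w,\tilde w$, let $\mu(w,\tilde w)$ be the law of $w^{-1}(\xi)-\tilde w^{-1}(\xi)$, where $\xi$ is uniform on $(0,1)$. Then
$$
\|w-\tilde w\|_1=\int|z|\,\mu(w,\tilde w)(dz).
$$
Put $\mu_\tau=\mu(P_\tau H,\tilde P_\tau H)$. We claim that, in the weak topology,
\begin{equation}\label{claim}
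\lim_{m\to\infty}\lim_{R\to\infty}\mu(P_\tau\Sl_{m,R}w,\tilde P_\tau\Sl_{m,R}\tilde w)=\mu(w,\tilde w)*\mu_\tau .
\end{equation}

As $R\to\infty$, the function $(P_\tau\Sl_{m,R}w)(\cdot+jR)$ converges to $(j-1+P_\tau w_j)/m$. Its quantile at the level $(j-1+\xi')/m$ therefore converges to $(P_\tau w_j)^{-1}(\xi')$ for a.e. $\xi'\in(0,1)$. So the inner limit in \eqref{claim} is
$$
\frac1m\sum_{j=1}^m\mu(P_\tau w_j,\tilde P_\tau\tilde w_j).
$$
Now $w_j$ is the distribution function of a law carried by $[w^{-1}(\frac{j-1}m),w^{-1}(\frac jm)]$. For $j=\lceil m\xi\rceil$ and a.e. $\xi$, this interval shrinks to the point $w^{-1}(\xi)$ as $m\to\infty$. Hence
$$
(P_\tau w_{\lceil m\xi\rceil})^{-1}(\xi')\to w^{-1}(\xi)+(P_\tau H)^{-1}(\xi').
$$
The same holds for $\tilde w$ and $\tilde P_\tau$, and \eqref{claim} follows.

Since $1-\Sl_{m,R}(1-w)=\frac1m\sum_jw_{m+1-j}(\cdot-jR)$, the argument also applies to decreasing profiles, with the slices in reverse order. By induction we can therefore choose $\Sl_1,\dots,\Sl_n$ so that both
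$$
\mu(WH,\tilde WH)\quad\text{and}\quad\mu\bigl(1-W(1-H),\,1-\tilde W(1-H)\bigr)
$$
are as close as we like to $\mu_\tau^{*n}$. The first absolute moment is weakly lower semicontinuous. It thus remains to show that $\mu_{t/n}^{*n}$ converges to the law of $-Z^{e_1}_t$.

Let $\nu_\tau$ be the quantile coupling of the laws of $X_\tau$ and $\tilde X_\tau$. As $P_\tau H$ is the distribution function of $-X_\tau$, the measure $\mu_\tau$ is the law of $\tilde X_\tau-X_\tau$ under $\nu_\tau$. The measures $\nu_{t/n}^{*n}$ have the laws of $X_t$ and $\tilde X_t$ as marginals, so they are tight. By the limit theorem for triangular arrays \cite[Chapter 15]{Kal}, any subsequential limit is infinitely divisible, with L\'evy measure $t\gamma$, where $\gamma$ is the vague limit of $\tau^{-1}\nu_\tau$ away from the origin. Because of its marginals, this limit is the law of $(X_t,\tilde X_t)$ under the coupling $\gamma$.

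For $x,y>0$ we have
$$
\nu_\tau\bigl((x,\infty)\times(y,\infty)\bigr)=\min\{\Prob(X_\tau>x),\Prob(\tilde X_\tau>y)\},
$$
and similarly in the negative quadrant. The sets $(x,\infty)\times(-\infty,-y)$ and $(-\infty,-x)\times(y,\infty)$ are $\nu_\tau$-null for small $\tau$. Dividing by $\tau$ and passing to the limit shows that $\gamma=\gamma^*$ off the axes. The two measures have the same marginals, so they also agree on the axes.
\end{proof}

\subsection{Slicing by a time-independent flux}
We now produce the maps $\Sl_{m,R}$ inside a single equation, using a second space variable. Let $\T=\R/\ell\mathbb Z$ and $\Sigma=\T\times\R$, with points $(x,y)$. Consider
\begin{equation}\label{cyl}
\partial_tu+\Div f(u)=\Levy_x[u],\qquad\partial_tv+\Div f(v)=\tLevy_x[v],\qquad u(0)=v(0)=u_0,
\end{equation}
where the nonlocal operators act on $x$ only. We write $\bar u(x)=\int u(x,y)\,dy$.

A \emph{configuration} is a pair $(f,u_0)$ with the following properties. The flux $f:\R\to\R^2$ is Lipschitz and piecewise linear, with $f(0)=0$. The function $u_0\in BV(\Sigma)$ is nonnegative, bounded and compactly supported, with $|D_xu_0|(\Sigma)=2$. By Lemma \ref{lem:local}, the solutions of \eqref{cyl} exist and are periodic, nonnegative and bounded. On bounded time intervals their supports stay in a compact subset of $\Sigma$. So Remark \ref{rem:per} applies to them.

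We say that a pair of functions $w,\tilde w:\T\to[0,1]$ is \emph{reached at time $s$} if, for every $\delta>0$, there are a configuration and a constant $c\ge0$ with
\begin{equation}\label{reach}
\norm{\bar u(s)-c-w}_{L^1(\T)}+\norm{\bar v(s)-c-\tilde w}_{L^1(\T)}<\delta .
\end{equation}

\begin{lemma}\label{lem:step}
If $(w,\tilde w)$ is reached at time $s\ge0$, then $(P_\tau\Sl_{m,R}w,\tilde P_\tau\Sl_{m,R}\tilde w)$ is reached at time $s+\tau$, for all $\tau>0$, $m$ and $R$.
\end{lemma}

\begin{proof}
We place the given solution on top of a long plateau and let it slide along at high speed. At time $s$ it arrives at a row of pits, and each pit collects one slice.

Take a configuration satisfying \eqref{reach}. After a translation in $y$, the supports of $u$ and $v$ up to time $s$ lie in a compact subset of $\T\times(-y_0,0)$ for some $y_0>0$. For small $\eps>0$, define the pits and the plateau by
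$$
J=(0,c)\cup\bigcup_{j=1}^{m-1}\Bigl(\frac{jR}\eps,\frac{jR}\eps+\frac1m\Bigr)\cup\Bigl(\frac{mR}\eps,\infty\Bigr),\qquad
A_k=(-y_0-ks-1,\infty)\setminus J .
$$
Here $k$ is a large parameter. With $\mathbf v=(\eps,1)$, put
$$
f_k(r)=k(r-1)^+\mathbf v+f\bigl((r-1)^+\bigr),\qquad
u_{0,k}(x,y)=\one_{A_k}(y)+u_0\bigl((x,y)+ks\mathbf v\bigr).
$$
This is again a configuration. Let $u_k,v_k$ be its solutions. We analyze $u_k$; the analysis of $v_k$ is identical.

\emph{Step 1: before time $s$.} For $0\le t'\le s$ we have
\begin{equation}\label{before}
u_k(t',x,y)=\one_{A_k}(y)+u\bigl(t',(x,y)+k(s-t')\mathbf v\bigr).
\end{equation}
Indeed, $\Levy$ acts on $x$ only, so (D.2) can be checked locally in $y$. On the strip $-y_0-ks-1<y<0$, the right-hand side of \eqref{before} is $1+u$ in a moving frame, and $f_k(1+u)=ku\mathbf v+f(u)$. Outside a compact substrip it equals $\one_{A_k}(y)$. This function is independent of $x$ and takes values where $f_k=0$. Thus \eqref{before} holds, and $u_k(s)=\one_{A_k}+U$ with $U=u(s)\in BV(\Sigma)$.

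\emph{Step 2: filling the pits.} Let $\rho$ be the entropy solution of
$$
\partial_\theta\rho+\Div\bigl((\rho-1)^+\mathbf v\bigr)=0,\qquad\rho(0)=\one_{A_k}+U .
$$
On each line $y\mapsto(x+\eps y,y)$ this is the one-dimensional equation $\partial_\theta\rho+\partial_y(\rho-1)^+=0$. By the Hopf--Lax formula, $\rho-1=\partial_y\Psi$ on that line, where
$$
\Psi(\theta,y)=\min_{[y-\theta,y]}\Psi_0,\qquad\Psi_0(y)=\int_{-y_0}^y(\rho(0)-1).
$$
The function $\Psi_0$ is nonincreasing on $(-\infty,-y_0]$, vanishes at $-y_0$, and is nondecreasing on $[-y_0,0]$. For $y\ge0$ it equals $I_\eps(x)-\xi(y)$, where
$$
I_\eps(x)=\int U(x+\eps y,y)\,dy\le y_0\|U\|_\infty,\qquad\xi(y)=|J\cap(0,y)| .
$$
Put $\theta_0=y_0+mR/\eps+y_0\|U\|_\infty$. Then $\Psi(\theta_0,\cdot)$ equals $\Psi_0$ for $y\le-y_0$, and equals $\min\{0,\Psi_0\}$ for $y\ge-y_0$. Therefore
$$
\rho(\theta_0)=\one_{A_k}+U_\eps,\qquad
U_\eps(x,y)=\one_J(y)\,\one_{\{\xi(y)<I_\eps(x-\eps y)\}} .
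$$
Neither $\theta_0$ nor $U_\eps$ depends on $k$.

\emph{Step 3: the limit $k\to\infty$.} The function $\theta\mapsto u_k(s+\theta/k)$ solves the equation with flux $f_k/k$ and operator $\Levy/k$. Comparing it with $\rho$ by Theorem \ref{th:upper}(ii), we get
\begin{multline*}
\norm{u_k(s+\theta_0/k)-\rho(\theta_0)}_{L^1(\Sigma)}\\
\le\E\norm{U(\cdot+X_{\theta_0/k},\cdot)-U}_{L^1(\Sigma)}+\frac{\theta_0}k\|f'\|_\infty|\one_{A_k}+U|_{BV(\Sigma)} .
\end{multline*}
This tends to $0$, since the variation of $\one_{A_k}$ does not depend on $k$. The function $\rho(\theta_0)$ takes values in $[0,1]$, where $f_k=0$. So the solution of \eqref{cyl} with flux $f_k$ and datum $\rho(\theta_0)$ is $t'\mapsto\one_{A_k}+P_{t'}U_\eps$. By the $L^1$ contraction and the continuity of $t'\mapsto P_{t'}U_\eps$,
\begin{equation}\label{klimit}
\bar u_k(s+\tau)-|A_k|\longrightarrow P_\tau\bar U_\eps\qquad\text{in }L^1(\T).
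\end{equation}

\emph{Step 4: the limit $\eps\to0$.} Up to null sets, $y\mapsto\xi(y)$ is a measure-preserving bijection from $J$ onto $(0,\infty)$. Its inverse satisfies $\eps y(\xi)\to j(\xi)R$, where $j(\xi)=0$ for $\xi<c$ and $j(\xi)=\min\{\lceil m(\xi-c)\rceil,m\}$ for $\xi>c$. Also $I_\eps\to\bar U$ in $L^1(\T)$. By the continuity of translations in $L^1$ and dominated convergence,
$$
\bar U_\eps(x)=\int_0^\infty\one_{\{\xi<I_\eps(x-\eps y(\xi))\}}\,d\xi
\longrightarrow\int_0^\infty\one_{\{\xi<\bar U(x-j(\xi)R)\}}\,d\xi=:\mathcal T\bar U(x)
$$
in $L^1(\T)$. The map $\mathcal T$ is an $L^1$ contraction on nonnegative functions, and $\mathcal T(c+w)=c+\Sl_{m,R}w$.

Now choose $\eps$ small and then $k$ large, for $u$ and $v$ at the same time. By \eqref{klimit}, the configuration $(f_k,u_{0,k})$ satisfies \eqref{reach} at time $s+\tau$ for the new pair, with the constant $c+|A_k|$.
\end{proof}

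\subsection{Conclusion}\label{ss:end}
Let $W,\tilde W$ be given by Lemma \ref{lem:word}, and let $g_\ell$ be the $\ell$-periodic extension of the indicator of $[0,\ell/2)$. As $\ell\to\infty$, we have $g_\ell\to H$ and $g_\ell(\cdot+\ell/2)\to1-H$ pointwise. The maps $W$ and $\tilde W$ commute with translations and preserve bounded pointwise convergence. Fatou's lemma on $(-\ell/4,\ell/4)$ and on $(\ell/4,3\ell/4)$ gives
$$
\|Wg_\ell-\tilde Wg_\ell\|_{L^1(\T)}>2M
$$
for some large $\ell$, which we fix.

The pair $(g_\ell,g_\ell)$ is reached at time $0$, with $f=0$ and $u_0=g_\ell(x)\one_{(0,1)}(y)$. By Lemma \ref{lem:step}, the pair $(Wg_\ell,\tilde Wg_\ell)$ is reached at time $t$. So there is a configuration with
$$
\norm{u(t)-v(t)}_{L^1(\Sigma)}\ge\norm{\bar u(t)-\bar v(t)}_{L^1(\T)}>2M .
$$

Next we remove the periodicity. Let $u^k,v^k$ be the solutions in $\R^2$ with the datum $u_0^k=u_0\one_{\{0<x<k\ell\}}$. Then $|D_xu_0^k|(\R^2)\le2k+O(1)$. By \eqref{local}, the integral of $|u^k(t)-u(t)|$ over $\{0<x<k\ell\}$ is at most
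$$
C\,\E\min\{2Lt+|X_t|,\,2Lt+k\ell\}=o(k),
$$
and likewise for $v^k$. Hence $\|u^k(t)-v^k(t)\|_1>M|D_xu_0^k|(\R^2)$ for large $k$. If $d>2$, multiply these solutions by the indicator of $(0,1)^{d-2}$ and let the remaining components of $f$ vanish.

We now return to the $d$-dimensional processes $X,\tilde X$, and put $B_\lambda=\operatorname{diag}(1,\lambda,\dots,\lambda)$. We have found $f$ and $U_0\in L^1\cap L^\infty\cap BV$ with the following property. If $U^\lambda,V^\lambda$ denote the solutions with datum $U_0$ for the generators of $B_\lambda X$ and $B_\lambda\tilde X$, then
$$
\|U^0(t)-V^0(t)\|_1>M|D_1U_0|(\R^d).
$$
Theorem \ref{th:upper}(i), with the coupling $(B_\lambda X,B_0X)$, shows that $U^\lambda(t)\to U^0(t)$ in $L^1$ as $\lambda\to0$. In the same way $V^\lambda(t)\to V^0(t)$.

For $\lambda>0$, the functions $U^\lambda(t,B_\lambda x)$ and $V^\lambda(t,B_\lambda x)$ solve \eqref{eq} with the operators $\Levy$ and $\tLevy$, with $a=0$, and with the flux $B_\lambda^{-1}f$. After a change of variables, \eqref{adm} gives
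$$
\|U^\lambda(t)-V^\lambda(t)\|_1\le\int N(B_\lambda DU_0).
$$
The right-hand side tends to $N(e_1)|D_1U_0|(\R^d)$ as $\lambda\to0$. Hence $N(e_1)>M$, and the theorem is proved. \qed

\begin{remark}\label{rem:1d}
Let $d=1$, and allow fluxes that are piecewise constant in time. Then the best constant lies between $\frac12\omega_t(1)$ and $\omega_t(1)$. The upper bound follows by applying Theorem \ref{th:upper}(i) to translates of $u$ on successive time intervals.

For the lower bound, note that on nondecreasing functions $\Sl_{m,R}$ is the time-one map of the conservation law whose flux $F$ has slope $jR$ on $(\frac{j-1}m,\frac jm)$. In each step of Lemma \ref{lem:word}, use the corresponding flux $F/\eps$ during a time $\eps$, and the flux $0$ afterwards. Take $u_0=\one_{(0,\ell)}$, so that $|u_0|_{BV}=2$. Let $\eps\to0$, using Theorem \ref{th:upper}(i), and then $\ell\to\infty$, using \eqref{local}. The solutions at time $t$ converge locally to $WH$ and $\tilde WH$, so their distance eventually exceeds $M$.
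\end{remark}

\section{Proof of Corollary \ref{cor:order} (dependence on the order)}\label{sec:order}

Assume $\alpha<\beta$, and put $A=2-\alpha$, $B=2-\beta$ and $\delta=(A-B)/(A+B)$. Every projection of $X$ is symmetric and $\alpha$-stable, with inverse tail
$$
p_\alpha(s)=(k_\alpha/s)^{1/\alpha}\quad(s>0),\qquad
k_\alpha=\frac{\Gamma(\alpha)}{\Gamma(\alpha/2)\Gamma(1-\alpha/2)} .
$$
The function $k_\alpha/(2-\alpha)$ is smooth and positive on $[\frac32,2]$. Let $d\theta$ be the uniform probability measure on the unit sphere. Then $\pi$ is the image of $ds\,d\theta$ under $(s,\theta)\mapsto\kappa_\alpha p_\alpha(s)\theta$, where $\kappa_\alpha^{-\alpha}=\int(\theta_1^+)^\alpha\,d\theta$. The factor $\kappa_\alpha$ is also smooth and positive on $[\frac32,2]$.

Write $\|\phi\|_*=\|\phi\|_{L^1(0,1)}+\|\phi\|_{L^2(1,\infty)}$. Direct computation gives
\begin{gather*}
c\le\|p_\alpha\|_{L^2(1,\infty)}\le\|p_\alpha\|_*\le C,\qquad\|p_\alpha\log s\|_*\le C/A,\\
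|\partial_\alpha p_\alpha|\le Cp_\alpha\,(A^{-1}+|\log s|).
\end{gather*}
Integrate in $\alpha$, and use $\min\{1,\log(A/B)\}\le3\delta$. With $\phi=p_\alpha-p_\beta$, we obtain
\begin{equation}\label{order}
\|\kappa_\alpha p_\alpha-\kappa_\beta p_\beta\|_*\le C_1\delta,\qquad\sup_{s\ge1}|\phi(s)|\le C_1\delta .
\end{equation}

For the upper bound, couple the jumps that have the same $(s,\theta)$. This coupling is symmetric. Estimating the jumps with $s<1$ in $L^1$ and the others in $L^2$, we find $\Omega_1\le\E|Z_1^\gamma|\le C_1\delta$.

For the lower bound, the sine of the angle between $p_\alpha$ and $p_\beta$ in $L^2(1,\infty)$ equals
$$
\frac{A/\alpha-B/\beta}{A/\alpha+B/\beta}\ge\frac34\,\delta .
$$
So $\|\phi\|_{L^2(1,\infty)}\ge c\delta$. Take $\xi=1/(C_1\delta)$. By \eqref{order}, $1-\cos\xi\phi\ge\xi^2\phi^2/3$ on $(1,\infty)$. Since $|x|\ge1-\cos x$, Theorem \ref{th:lower} gives
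$$
\Omega_1\ge\E|Z_1^e|\ge\frac{1-\E\cos\xi Z^e_1}\xi
=\frac1\xi\Bigl(1-\exp\Bigl(-2\int_0^\infty(1-\cos\xi\phi)\,ds\Bigr)\Bigr)\ge c\delta .
$$
This completes the proof. \qed

\section{Proof of Theorem \ref{th:iso} (the isotropic constant)}\label{sec:iso}

Here $\Levy=\J_\pi$ and $\tLevy=\J_{\tilde\pi}$. In the proof of Lemma \ref{lem:kato}, take $\pi'=\pi$ and $\tilde\pi'=\tilde\pi$, and write
$$
\Levy[u]-\tLevy[v]=(\Levy-\tLevy)[u]+\bigl(\tLevy[u]-\tLevy[v]\bigr).
$$
For $w=|u-v|$ we obtain \eqref{kato} for the diagonal coupling of $\tilde\pi$ with itself, with the extra term $|(\Levy-\tLevy)[u](t,x)|$ on the right. For equal nonlinearities, \eqref{Phi} becomes $\partial_t\Phi\le\vartheta|u_0|_{BV}$. Thus $\Omega_t\le t\vartheta$. The linear equations give $\liminf_{t\to0}\Omega_t/t\ge\vartheta$, because $(P_t-\tilde P_t)w/t\to(\Levy-\tLevy)[w]$ in $L^1$. This proves \eqref{slope}.

Both examples have the following form. Let $\mu_Q$ be the area measure on $Q=[0,1]^2\subset\R^2\times\{0\}$. Let $\mu$ be a random probability measure on $Q$ that takes finitely many values $\mu_i$, with probabilities $\theta_i$. Choose $z_i\in\R^2\times\{0\}$ so that the squares $\pm(z_i+Q)$ are at distance at least $10$ from each other and from $0$. Let $\pi$ and $\tilde\pi$ be the symmetrizations of
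$$
\sum_i\theta_i\,\mu_Q(\cdot-z_i)\qquad\text{and}\qquad\sum_i\theta_i\,\mu_i(\cdot-z_i).
$$
They are probability measures. In each example, $\mu$ is obtained from a random measure $\mu^0$ with $n$ equal atoms by moving each atom to the nearest point of $n^{-1}\mathbb Z^2$. We write $\mathcal W_1$ for the Kantorovich distance, so that $\mathcal W_1(\mu,\mu^0)\le1/n$.

\emph{The ratio $\overline\Omega_t/\Omega_t$.} We play the planar Sobolev inequality against the transport distance, an idea that goes back to Kislyakov and to Naor and Schechtman \cite{NS}. Let the atoms of $\mu^0$ be independent and uniform in $Q$. For smooth $w$, a variance bound and the Sobolev--Poincar\'e inequality on $Q$ give
$$
\E\Bigl|\int w(x+z)\,(\mu^0-\mu_Q)(dz)\Bigr|\le\frac C{\sqrt n}\int_Q|\nabla w(x+z)|\,\mu_Q(dz).
$$
Integrate in $x$. Moving the atoms costs at most $|w|_{BV}/n$. Hence $\Omega_1\le\vartheta\le Cn^{-1/2}$.

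On the other hand, every coupling $\gamma$ has mass at most $2$, and $Z^\gamma$ is a compound Poisson process in a plane. Considering the event of exactly one jump, we get
$$
\max_{|e|=1}\E|e\cdot Z^\gamma_1|\ge\tfrac12\E|Z_1^\gamma|\ge c\int|p-\tilde p|\,d\gamma\ge c\sum_i\theta_i\,\mathcal W_1(\mu_i,\mu_Q).
$$
For the last inequality, choose on each square a Kantorovich potential bounded by $\sqrt2$. Together with the value $0$ at the origin, these potentials form a $1$-Lipschitz function. The theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT} gives $\E\,\mathcal W_1(\mu^0,\mu_Q)\ge c\sqrt{(\log n)/n}$ for large $n$. Therefore $\overline\Omega_1/\Omega_1\ge c\sqrt{\log n}$.

\emph{The ratio $\Omega_t/\underline\Omega_t$.} Let $n=k^2$, divide $Q$ into $n$ equal squares, and place one atom of $\mu^0$ in each, independently and uniformly. A line meets $O(k)$ of these squares. So $\E|(\mu^0-\mu_Q)(F)|\le Cn^{-3/4}$ for every half-plane $F$. It follows that the projections of $\pi$ and $\tilde\pi$ on any direction are within $\mathcal W_1$-distance $Cn^{-3/4}$. Lifting an optimal plan between the projections to a coupling, and using \eqref{exact}, we get $\underline\Omega_t\le Ctn^{-3/4}$.

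Now let $w$ be the indicator of a disc of area $1/(2n)$ in the plane. The function $\mu_i*w$ has mass $1/(2n)$ and lives on a set of area at most $\frac12$, while $\mu_Q*w\le1/(2n)$ everywhere. Hence $\|(\mu_i-\mu_Q)*w\|_1\ge1/(4n)$. The contributions of the different squares $\pm(z_i+Q)$ have disjoint supports, so $\vartheta\ge cn^{-1/2}$. If $d>2$, the same follows after multiplying $w$ by the indicator of a large cube. By \eqref{slope}, $\Omega_t/\underline\Omega_t\ge cn^{1/4}$ for small $t$. This proves the theorem. \qed

\end{document}
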